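# Exact fundamental diagram and relaxation laws of a traffic flow model between the Fukui-Ishibashi and Nagel-Schreckenberg models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the traffic flow cellular automaton of Wang, Wang and Hu, in which cars accelerate as in the Fukui-Ishibashi model and only closely following cars are delayed, with probability $f$. Its congested phase has been treated in mean field theory for the speed limits $M=1$ and $2$. We obtain the exact steady state and average speed for every $M$ and every ring size. For $M\ge2$ the congested branch of the flow has exactly one inflection point. We also determine the approach to free flow. For $N$ cars the worst-case relaxation time is asymptotically $N\max\{1/f,(M+1)/M\}$. When $M\ge2$, its fluctuations are Gaussian of order $\sqrt N$ for $f<M/(M+1)$ and bounded for $f>M/(M+1)$. At the critical density the loss of speed decays as $t^{-1/2}$, and we find the exact amplitude and crossover function.

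## I. INTRODUCTION

Cellular automaton (CA) models of traffic flow have simple rules, but few have been solved for a speed limit $M>1$. The steady state of the Fukui-Ishibashi (FI) model [1] is known for every $M$ [2]. For the Nagel-Schreckenberg (NS) model [3], the car-oriented mean field (COMF) theory is exact at $M=1$ [4], and refinements of that theory are still being developed [5].

Wang, Wang and Hu [6] introduced a model between these two, which flows freely below the density $\rho_c=1/(M+2)$. Above $\rho_c$ they treated the spacings as independent. This gave a formula for the average speed at $M=1$ and a set of equations at $M=2$, both tested by simulation. Fu *et al.* [7] applied the same theory to the variant in which every car may be delayed, and named the approach to the steady state as an open issue.

Here we solve the steady state of the model of Ref. [6] for all $M$, without a mean field assumption, and derive sharp laws for its relaxation.

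Two known ideas enter. The stationarity of our weights is an instance of the factorization criterion of Evans, Majumdar and Zia [8], which extends the solution of Evans for parallel hopping [9]. Our relaxation bounds adapt Gärtner's exponential transformation [10], which has been used for mixing times of the asymmetric exclusion process [11]. For $M\ge2$ this transformation no longer linearizes the dynamics, but it yields an inequality that turns out to be sharp. Related relaxation problems have been solved for symmetric facilitated exclusion [12] and deterministic traffic rules [13]. To our knowledge, the fundamental diagram for general $M$, its shape, and the relaxation laws below are new.

Section II defines the model. Section III bounds the lifetime of the transient spacings. Section IV gives the steady state and the fundamental diagram. Section V derives the Gaussian law and the critical decay, and Sec. VI discusses the results.

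## II. THE MODEL

We consider $N\ge2$ cars on a ring of $L$ sites, with density $\rho=N/L$, and also cars on an infinite road. Throughout, $M\ge1$ and $0<f<1$. Brackets $\langle\cdot\rangle$ denote expectation, and $y^+=\max(y,0)$.

Cars are numbered from front to back, so that car $k$ follows car $k-1$. Its position is $x_k$ and its spacing is $C_k=x_{k-1}-x_k-1$. Let the $\xi_k(t)$ be independent, equal to $1$ with probability $f$ and to $0$ otherwise. The rules of Ref. [6] amount to the parallel update
$$v_k(t)=\min\{M,(C_k(t)-\xi_k(t))^+\},\qquad x_k(t+1)=x_k(t)+v_k(t).\tag{1}$$
Writing $r_k=C_k-v_k$ for the unused part of the spacing, we have
$$C_k(t+1)=r_k(t)+v_{k-1}(t).\tag{2}$$

Three properties follow. In the first two, we compare systems driven by the same $\xi$.

(a) *The ordering of positions is preserved.* Indeed $x_k(t+1)=\min\{x_k+M,\max\{x_k,x_{k-1}-1-\xi_k\}\}$ is nondecreasing in $x_k$ and $x_{k-1}$.

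(b) *The ordering of spacings is preserved.* Indeed $v_k$ and $r_k$ are both nondecreasing in $C_k$.

(c) *A spacing that is at most $M+1$ remains so* [6]. Indeed $r_k\le1$ for such a spacing.

We measure deviations from free flow by
$$S_k=M+1-C_k,\quad d_k=M-v_k,\quad u_k=1-r_k,\quad H_k=x_k+(M+2)k-Mt.$$
We call $S_k$ the deficiency of spacing $k$. It is negative for a long spacing, $C_k>M+1$. These variables satisfy $S_k=d_k+u_k=H_k-H_{k-1}$ and
$$S_k(t+1)=u_k(t)+d_{k-1}(t),\qquad H_k(t+1)=H_k(t)-d_k(t)=H_{k-1}(t)+u_k(t).\tag{3}$$
For a spacing that is not long,
$$u_k=\begin{cases}0&\text{if } S_k=0,\\ 1-\xi_k&\text{if } 1\le S_k\le M,\\ 1&\text{if } S_k=M+1.\end{cases}\tag{4}$$
Finally, $B_t$ denotes a binomial variable with $t$ trials and success probability $f$.

## III. INTER-CAR SPACINGS BEFORE THE STEADY STATE

### A. A compact jam

Let car $0$ move at speed $M$, with the cars $k\ge1$ starting bumper to bumper behind it. We take $S_k=0$ for $k\le0$, so that $H_k(0)=(M+1)k^+$. Let $T_n$ be the first time at which the first $n$ followers all have spacing $M+1$. Then $T_n>t$ if and only if $H_n(t)\ge1$.

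Define $q>0$ and $g$ by
$$1+q+\dots+q^M=\frac1{1-f},\qquad g(h)=\sum_{j=0}^{h-1}q^j\quad(h\ge0).\tag{5}$$
Thus $q<1$, $q=1$ or $q>1$ according as $f$ is below, at or above
$$f_*=\frac{M}{M+1}.$$

By Eq. (4), $P(u_k=1\,|\,S_k)\le(1-f)g(S_k)$, with equality at $S_k=0$, $1$ and $M+1$. Since $g(h+S)=g(h)+q^hg(S)$, Eq. (3) gives
$$\langle g(H_k(t+1))\rangle\le(1-f)\langle g(H_k(t))\rangle+f\langle g(H_{k-1}(t))\rangle .\tag{6}$$

In the opposite direction, $H_k(t+1)\ge1$ is certain if $H_{k-1}(t)\ge1$. It has probability at least $1-f$ if $H_{k-1}(t)=0<H_k(t)$. Hence $P(H_k(t)\ge1)$ obeys the recursion (6) with the inequality reversed. Iterating both recursions, we obtain for all $n$ and $t$
$$P(B_t<n)\le P(T_n>t)\le\big\langle g\big((M+1)(n-B_t)^+\big)\big\rangle .\tag{7}$$

For $f<f_*$ we have $g\le1/(1-q)$, so
$$P(B_t<n)\le P(T_n>t)\le\frac{P(B_t<n)}{1-q}.\tag{8}$$
Therefore $T_n=n/f+O(\sqrt n)$ in probability.

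For $f=f_*$ the upper bound in (7) is at most $(M+1)nP(B_t<n)$. Hoeffding's inequality gives $T_n=n/f+O(\sqrt{n\ln n})$ in probability.

For $f>f_*$ we use $g(h^+)\le q^h/(q-1)$ and the identity $1-f+fq^{-M-1}=q^{-M}$, which follows from (5). Also, $H_n$ falls by at most $M$ per step. Hence
$$T_n\ge\frac{(M+1)n}{M},\qquad P(T_n>t)\le\frac{q^{(M+1)n-Mt}}{q-1}.\tag{9}$$

The bound on the fall of $H$ also gives $H_{k+M}(M+1)\ge H_k(0)$ for all $k$. By (a), $T_{n+M}-(M+1)$ is stochastically at least $T_n$. Combining this monotonicity with (9) shows that *for $f>f_*$, the excess $T_n-(M+1)n/M$ has an exponential tail uniformly in $n$, and converges in distribution along each residue class of $n$ modulo $M$.*

### B. Arbitrary configurations on a ring

On the ring, $\sum_kS_k=(M+2)N-L$. We extend the labels periodically.

Let $\rho\le\rho_c$, and let $\tau$ be the first time at which all $S_k\le0$. From then on every car moves at speed $M$. Since $H_{k-N}\ge H_k$, there is a car, which we label $0$, with $H_k(0)\ge H_0(0)$ for all $k\le0$.

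Comparison with a constant $H$, using (a), shows that $H_k(t)\ge H_0(0)$ for $k\le0$ at all times. As $H_0$ cannot increase, car $0$ always moves at speed $M$ and has $S_0\le0$. By (b), the deficiencies of its $N-1$ followers are at most those of the compact jam. Hence $\tau\le T_{N-1}$, with equality if the ring starts as a compact jam. We conclude that
$$\max_{\text{initial states}}P(\tau>t)=P(T_{N-1}>t)\qquad(\rho\le\rho_c).\tag{10}$$
*The compact jam is the slowest initial state, and its relaxation time is asymptotically $N\max\{1/f,(M+1)/M\}$, independently of $L$.*

Now let $\rho>\rho_c$, and let $\tau$ be the first time at which no spacing is long. If spacing $k$ is long at time $t$, then by (c) it has always been long, and car $k$ has moved at speed $M$. The other $N-1$ spacings have positive total deficiency. By (b), the compact jam behind car $k$, driven by the same $\xi$, has not yet dissolved. Therefore
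$$P(\tau>t)\le N\,P(T_{N-1}>t)\qquad(\rho>\rho_c).\tag{11}$$

## IV. EXACT SOLUTION FOR THE ASYMPTOTIC VELOCITY

For $\rho\le\rho_c$ the asymptotic speed is $M$. For $\rho>\rho_c$, Eq. (11) and (c) show that the system enters, and stays in, the set
$$\Omega=\Big\{0\le C_k\le M+1,\ \sum_kC_k=L-N\Big\}.$$

### A. Rings of finite size

Put $b(0)=1-f$ and $b(1)=f$. Let $w(C)$ be the sum of $b(r)$ over all splittings $C=v+r$ with $0\le v\le M$ and $r\in\{0,1\}$. Then
$$w(0)=1-f,\qquad w(1)=\dots=w(M)=1,\qquad w(M+1)=f.$$
Rule (1) selects the splitting $(v,r)$ of $C$ with probability $b(r)/w(C)$.

If the spacings have weight $\prod_kw(C_k)$, the variables $(v_k,r_k)$ therefore have joint weight $\prod_kb(r_k)$, subject to $\sum_k(v_k+r_k)=L-N$. This weight is unchanged by a cyclic shift of the $v_k$. By Eq. (2), the new spacings again have weight $\prod_kw(C_k)$. This is the mechanism of Ref. [8].

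It remains to prove convergence. A strictly positive stationary weight makes every state of $\Omega$ recurrent. So two possible successors of one state lie in the same communicating class, and in the same cyclic subclass of it.

Take $D\in\Omega$ with $D_k\ge1$ and $D_{k+1}\le M$. We can write $D_j=r_j+v_{j-1}$ for all $j$, with $r_k=1$ and $v_k\le M-1$. Then $D$ is a successor of the state $C_j=v_j+r_j$. Replacing $(v_k,1)$ by $(v_k+1,0)$ gives another successor, in which one empty site has passed from spacing $k$ to spacing $k+1$. Such transfers and their reverses connect $\Omega$. The chain on $\Omega$ is therefore irreducible and aperiodic.

*From every initial state with $\rho>\rho_c$, the law of the spacings converges to*
$$\pi(C)\propto(1-f)^{N_0}f^{N_{M+1}},\qquad C\in\Omega,\tag{12}$$
*where $N_i$ is the number of spacings of length $i$.*

Let $A(z)=1+z+\dots+z^M$, and let $R=\sum_kr_k$. The weight of a given $R$ is
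$$c_R=\binom NRf^R(1-f)^{N-R}\,a_N(L-N-R).$$
Here $a_N(j)$ is the coefficient of $z^j$ in $A(z)^N$. It vanishes for $j<0$, and otherwise
$$a_N(j)=\sum_{0\le i\le j/(M+1)}(-1)^i\binom Ni\binom{j-i(M+1)+N-1}{N-1}.$$
The exact asymptotic speed on the ring is thus
$$V_{N,L}=\frac{\sum_{R=0}^N(L-N-R)\,c_R}{N\sum_{R=0}^Nc_R}.\tag{13}$$

### B. The fundamental diagram for every $M$

For $z>0$, let $\nu_z$ be the law under which all the $v_k$ and $r_k$ are independent, with
$$P(v_k=v)=\frac{z^v}{A(z)},\qquad P(r_k=1)=\frac{fz}{1-f+fz}.$$
The spacings are then independent, with probabilities $P_C\propto w(C)z^C$. The preceding argument shows that $\nu_z$ is stationary on the infinite road. Its mean speed $V$ and mean spacing $\bar C=1/\rho-1$ are
$$V=\frac{zA'(z)}{A(z)}=\frac z{1-z}-\frac{(M+1)z^{M+1}}{1-z^{M+1}},\qquad \bar C=V+\frac{fz}{1-f+fz}.\tag{14}$$
Both increase strictly with $z$, and $\bar C$ covers the interval $(0,M+1)$.

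The law $\pi$ is $\nu_z$ conditioned on $\sum_kC_k=L-N$. Let $N\to\infty$ with $N/L\to\rho\in(\rho_c,1)$, and choose $z$ to match the mean spacing. By the local limit theorem, the conditioning event has probability at least of order $N^{-1/2}$. Under $\nu_z$, a fixed deviation of $N^{-1}\sum_kv_k$ from $V$ has exponentially small probability. Hence $V_{N,L}\to V$.

We can eliminate $z=(1-f)(\bar C-V)/[f(1-\bar C+V)]$. *The asymptotic speed is the unique root in the interval $\bar C-1<V<\bar C$ of*
$$\sum_{v=0}^M(v-V)\,\big[(1-f)(\bar C-V)\big]^v\big[f(1-\bar C+V)\big]^{M-v}=0.\tag{15}$$
The root is unique because, on this interval, $z$ decreases with $V$ while $zA'/A$ increases with $z$.

For $M=1$, Eq. (15) is a quadratic and returns the formula of Ref. [6]. For $M=2$, the $P_C$ above solve the balance equations of that paper. Its mean field results are therefore exact in the limit of a large ring.

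### C. The shape of the fundamental diagram

The flow is $J=\rho V$, and $d^2J/d\rho^2=\rho^{-3}\,d^2V/d\bar C^2$. Put $F(z)=(dV/dz)^{-1/2}$. Equation (14) gives
$$\frac{dV}{d\bar C}=\Big[1+\frac{f(1-f)}{\chi^2}\Big]^{-1},\qquad \chi=\frac{1-f+fz}{F}.\tag{16}$$
For $M=1$, $F=1+z$, so $\chi$ is monotone and the curvature never changes sign. We now show that $F$ is strictly convex for $M\ge2$.

Write $z=e^{2s}$, and let primes denote $d/ds$ for the moment. Set
$$\alpha=\coth s,\quad\beta=(M+1)\coth[(M+1)s],\quad p=\sinh^{-2}s,\quad\kappa=M(M+2).$$
Let $m=2V-M=\beta-\alpha$ and $W=m'>0$. Then $F=2e^sW^{-1/2}$, and
$$W=\kappa-m^2-2\alpha m,\qquad W'=2pm-2\beta W,\qquad p-W=\frac{(M+1)^2}{\sinh^2[(M+1)s]}.$$
Together with $\alpha'=-p$, $p'=-2\alpha p$ and $\beta'=W-p$, these identities give
$$8e^{3s}W^{5/2}\frac{d^2F}{dz^2}=3W'^2-2WW''-4W^2=4(p-W)E,\qquad E=3pm^2-\kappa W,$$
and
$$E'+2\beta E=4pm(\kappa-3\alpha m).\tag{17}$$

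The function $h=(\kappa/3)\tanh s$ satisfies
$$h'+h^2+2\alpha h=\kappa+\tfrac19\kappa(\kappa-3)\tanh^2s .$$
For $M\ge2$ we have $\kappa>3$, so $(h-m)'+(h+m+2\alpha)(h-m)>0$ for $s>0$. Multiplying by $\sinh^2s\,\exp\int_0^s(h+m)$ and integrating from $0$ gives $h>m$. Thus the right side of (17) is positive for $s>0$.

It follows that $E\sinh^2[(M+1)s]$ increases from zero. Since $E$ is even in $s$, we obtain $d^2F/dz^2>0$ for all $z\ne1$.

The derivative $d\chi/dz$ has the sign of $fF-(1-f+fz)\,dF/dz$. This expression is strictly decreasing, by the convexity of $F$. Now $F=1-z+O(z^2)$ near zero, and $F(z)=zF(1/z)$. So the expression runs from $1$ at $z=0$ to $-1$ at $z=\infty$, and changes sign exactly once.

*For every $M\ge2$ and every $f$, there is a density $\rho_1\in(\rho_c,1)$ such that $J$ is strictly concave on $(\rho_c,\rho_1)$ and strictly convex on $(\rho_1,1)$.*

By (16), $dJ/d\rho$ tends to $M-(M+2)f$ as $\rho\downarrow\rho_c$ and to $-(1-f)$ as $\rho\uparrow1$. Hence the flow has a single maximum. It lies at $\rho_c$ if $f\ge M/(M+2)$, and inside the congested phase otherwise.

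## V. APPROACH TO THE ASYMPTOTIC VELOCITY

In this section $\zeta_k(s)$ denotes the deficiency at time $s$ in a stationary system with law $\nu_z$. It is driven by the same $\xi$ as the system under study, and starts independently of it. We take $z$ large, so that $\eta=\langle\zeta_k\rangle$ is small. Since $P(\zeta_k=j)\propto w(M+1-j)z^{-j}$,
$$P(\zeta_k\ge1)\ge\frac{\eta}{M+1},\qquad P(\zeta_k\ge j)=O(\eta^j).\tag{18}$$

### A. The Gaussian law for $M\ge2$ and $f<f_*$

We return to the compact jam and regard $S_k$ as a number of particles on site $k$. A site is *full* if it holds $M+1$ particles. Number the particles in the order of their positions, $X_1\le X_2\le\cdots$.

By Eqs. (3) and (4), every particle advances one site per step, except the lowest-numbered particle on each site. That particle advances only if $\xi_k=1$ and the site is not full. Also, $T_n>t$ if and only if $X_1(t)\le n$.

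At each step we give every particle a coin. It is $\xi_k$ for the lowest particle on site $k$, and a fresh variable with the same law for any other particle. These coins are independent. Let $B^i_t$ be the sum of the first $t$ coins of particle $i$. Then
$$X_1(t)=1+B^1_t-K(t),$$
where $K(t)$ counts the steps at which particle $1$ has coin $1$ but is on a full site. Equation (8) gives
$$\langle K(t)\rangle\le1+\langle(ft-X_1(t))^+\rangle\le1+\frac{\sqrt t}{1-q}.\tag{19}$$

We show that $K(t)/\sqrt t\to0$ in probability. Fix $\delta\in(0,1)$. By (19), the monotonicity of $K$ and Doob's inequality, there is a constant $a$ such that, with probability at least $1-\delta$,
$$|X_1(s)-fs|\le a\sqrt t\quad\text{for all }s\le t.\tag{20}$$

*Step 1: The particles spread out.* Choose $\lambda\in(q,1)$, put $\gamma_m=(1-\lambda)\lambda^m$, and define
$$Y_j(s)=\sum_{m\ge0}\gamma_mX_{j+m}(s),\qquad R_j(s)=Y_j(s)-Y_j(0)-\sum_{m\ge0}\gamma_mB^{j+m}_s.$$
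An increment of $R_j$ is a sum of conditionally independent contributions, one from each site. A contribution can be negative only if the site is full and its lowest particle has a number $j+m$ with $m\ge0$. In that case its modulus is at most $M\gamma_m$, and its mean is
$$\gamma_m\big[(1-f)(\lambda+\dots+\lambda^M)-f\big].$$
The bracket is positive by (5), since $\lambda>q$.

Using $e^{-y}\le1-y+y^2$ for $|y|\le1$, we see that $e^{-\theta R_j}$ is a supermartingale for some small $\theta>0$. Therefore $P(\inf_sR_j(s)<-y)\le e^{-\theta y}$.

By Donsker's theorem, the processes $t^{-1/2}\sum_m\gamma_m(B^{j+m}_s-fs)$, as functions of $s/t$, converge jointly to Brownian motions $\mathcal W_j$. The sequence $(\mathcal W_j)$ is a moving average of independent Brownian motions, so it is stationary and ergodic in $j$.

Each $\mathcal W_j$ stays above $2a+1$ on $[\delta,1]$ with positive probability. We can therefore choose $j_0$ so that some $j\le j_0$ does so with probability greater than $1-\delta$. Since $Y_{j_0}\ge Y_j$, for large $t$ we have, with probability at least $1-2\delta$,
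$$Y_{j_0}(s)\ge fs+2a\sqrt t\quad\text{for all }\delta t\le s\le t.\tag{21}$$

*Step 2: Comparison with a dilute steady state.* Take $\eta=t^{-2/5}$. At each time $s$ there is a site $Q(s)$ such that
$$S_k\le\zeta_k\ \text{ for }k\le Q(s),\qquad S_k\ge\zeta_k\ \text{ for }k>Q(s).$$
This holds initially with $Q=0$. It persists by Eq. (3), because $u_k$ and $d_k$ are nondecreasing in $S_k$. Only site $Q+1$ receives contributions of both signs, so we may take the new $Q$ to be $Q$ or $Q+1$. This is Liggett's argument on sign changes [14].

Let $\ell=\lceil t^{9/20}\rceil$. By (18) and a union bound, with probability tending to one, every interval of $\ell$ sites in $[1,2t]$ contains a $\zeta$-particle at every time $s\le t$. Assume this event, together with (20) and (21).

Suppose that at some $s\in[\delta t,t]$ particle $1$ is on a full site at which $\zeta$ is not full. That site lies beyond $Q(s)$, so $S\ge\zeta$ on all later sites. Hence $X_i(s)\le X_1(s)+i\ell$ for $i\le\sqrt t$. For larger $i$ we use $X_i(s)\le i+t$. These bounds give
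$$Y_{j_0}(s)\le X_1(s)+O(\ell).$$
As $\ell=o(\sqrt t)$, this contradicts (20) and (21).

*Step 3: Counting.* On the same events, each increase of $K$ after time $\delta t$ must therefore occur at a point $(k,s)$ with $|k-fs|\le a\sqrt t$ and $\zeta_k(s)=M+1$. By (18), the expected number of such points is
$$O(t^{3/2}\eta^{M+1})=O(t^{3/10}),$$
where we have used $M\ge2$.

Outside an event of probability $4\delta$, we thus have $K(t)\le K(\lceil\delta t\rceil)+o(\sqrt t)$. Applying (19) at time $\lceil\delta t\rceil$ and letting $\delta\to0$ proves that $K(t)/\sqrt t\to0$.

Finally, $P(T_n>t)=P(B^1_t-K(t)<n)$. Let $\Phi$ be the standard normal distribution function. The central limit theorem now shows that, *for $M\ge2$ and $f<f_*$,*
$$P\Big(T_n\le\frac nf+y\,\frac{\sqrt{n(1-f)}}f\Big)\longrightarrow\Phi(y)\qquad(n\to\infty).\tag{22}$$

### B. The critical density

Now let $M$ and $f$ be arbitrary. On the infinite road, take the $S_k(0)$ independent and identically distributed, with mean $\varepsilon$ and bounded second moment. Normalize $H_0(0)=0$, and put $n=\lfloor ft\rfloor$. Define
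$$\Delta(t)=Mt-[x_0(t)-x_0(0)]=-H_0(t),\qquad\Lambda(t)=\max_{0\le k\le n}\ \sum_{-k<j\le0}S_j(0).$$
Here $\Delta$ is the distance lost by car $0$, while $\Lambda=-\min_{0\le k\le n}H_{-k}(0)$ depends only on the initial spacings. We show that, uniformly for $\varepsilon\le\frac12t^{-1/3}$,
$$\langle|\Delta(t)-\Lambda(t)|\rangle=O(t^{1/3}\ln t).\tag{23}$$

Take $\eta=t^{-1/3}$. For a set $I$ of labels, consider the auxiliary system whose initial deficiency is $\zeta_k(0)$ on $I$ and zero elsewhere. Let $\Delta_I$ be the distance lost by its car $0$ up to time $t$.

By (b), its deficiencies stay between $0$ and $\zeta_k(s)$. When $S_k$ is $0$ or $1$, the conditional mean of $d_k$ is exactly $fS_k$. Equations (3) and (18) then give, in the auxiliary system,
$$\langle H_k(s+1)\rangle=(1-f)\langle H_k(s)\rangle+f\langle H_{k-1}(s)\rangle+O(\eta^2).$$
Iteration yields, uniformly in $I$,
$$\langle\Delta_I\rangle=\eta\,\big\langle\#\big(I\cap(-B_t,0]\big)\big\rangle+O(\eta^2t).\tag{24}$$

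Let $\Gamma\ge0$ be the largest sum of $S_j(0)-\zeta_j(0)$ over an interval of labels whose upper end lies in $[-n,0]$, the empty interval being allowed. The summands are at most $M+1$, have mean at most $-\eta/2$, and have bounded second moment. Hence $\langle e^{\theta(S-\zeta)}\rangle\le1$ for $\theta=c\eta$, with a small constant $c>0$. The maximal inequality for supermartingales gives
$$P(\Gamma>y)\le(n+1)e^{-\theta y},\qquad\langle\Gamma\rangle=O(\eta^{-1}\ln t).$$

For an upper bound on $\Delta$, take $I=\{k\le-n\}$. For all $k\le0$, the initial $H_k$ is at least the auxiliary $H_k$ minus $\Lambda+\Gamma$. By (a),
$$\Delta\le\Lambda+\Gamma+\Delta_I.$$
By (24), $\langle\Delta_I\rangle=\eta\langle(B_t-n)^+\rangle+O(\eta^2t)=O(t^{1/3})$.

For a lower bound, let $k_0\le n$ attain the maximum in $\Lambda$, and take $I=(-k_0,0]$. This set is independent of $\zeta$ and $\xi$. Put $Z=\sum_{j\in I}\zeta_j(0)$. For $-k_0\le k\le0$, the initial $H_k$ is at most the auxiliary $H_k$ plus $Z+\Gamma-\Lambda$.

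At $k=-k_0$ this inequality persists, because the auxiliary car is never delayed and $H_{-k_0}$ cannot increase. By (a) it persists for the followers too, so
$$\Delta\ge\Lambda-\Gamma-(Z-\Delta_I).$$
The quantity $Z-\Delta_I$ is the deficiency remaining in $I$, and is nonnegative. By (24), its mean is $\eta\langle(k_0-B_t)^+\rangle+O(\eta^2t)=O(t^{1/3})$. This proves (23).

Suppose now that each site is initially occupied independently with probability $\rho$, with car $0$ at the origin. The spacings are geometric, $\varepsilon=M+2-1/\rho$, and their variance at $\rho_c$ is $\sigma^2=(M+1)(M+2)$.

Let $t\to\infty$ with $y=\varepsilon\sqrt{ft}/\sigma$ fixed. By Donsker's theorem, $\Lambda/(\sigma\sqrt{ft})$ converges to the maximum on $[0,1]$ of a standard Brownian motion with drift $y$. Doob's inequality gives convergence of the means. By (23), the same holds for $\Delta$. *The mean speed $\bar V(t)$, averaged over the first $t$ steps, therefore satisfies*
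$$M-\bar V(t)\sim\sigma\sqrt{\frac ft}\ \Psi(y),\qquad\Psi(y)=y\Phi(y)+\Phi'(y)+\frac{\Phi(y)-\frac12}{y},\tag{25}$$
where $\Psi$ is the mean of that maximum and $\Psi(0)=\sqrt{2/\pi}$. At the critical density,
$$M-\bar V(t)\sim\sqrt{\frac{2f(M+1)(M+2)}{\pi t}}.\tag{26}$$

## VI. DISCUSSION

The case $M=1$ is not representative of this model. There the update of $(r_k,v_{k-1})$ is the stochastic six-vertex rule [15] with parameters $f$ and $1-f$, and (6) is an equality. The inflection point appears only for $M\ge2$. Our proof of the Gaussian law also needs $M\ge2$, so that blocking requires at least three particles to meet.

The threshold $f_*$ can be read from the fundamental diagram. In the $(\bar C,V)$ plane, $f$ is the slope of the congested branch at the critical point. The chord from the compact jam to that point has slope $M/(M+1)$. The smaller of the two slopes is the rate at which cars regain free flow. In particular, for $f<f_*$ a larger delay probability shortens the relaxation.

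The success of the COMF theory depends on exempting free cars from the delay. Consider the variant of Ref. [7], with $M\ge2$, and suppose that independent, identically distributed spacings are stationary on the infinite road. Taking generating functions of two neighboring spacings in Eq. (2) shows that $v_k$ and $r_k$ must be independent, as in Ref. [8].

If a spacing $C\ge1$ occurs, then both of its splittings $(v,r)$ and $(v-1,r+1)$ occur. By independence, so do $(v,r+1)$ and $(v-1,r)$, and hence the spacings $C\pm1$. Every spacing then occurs, and so does the pair $(v,r)=(0,2)$, which the rules forbid. The COMF assumption therefore fails for that variant at every density below one.

To summarize, Eqs. (12)–(15) give the exact steady state of the model of Ref. [6] for all speed limits and ring sizes. Equations (9), (10), (22) and (25) describe its relaxation to free flow and its critical behavior. We have not determined the limit law at $f=f_*$ or the mixing time inside $\Omega$. Our comparison arguments use properties (a) and (b), so they do not apply directly to the gradual acceleration of the NS model.
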